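\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\begin{center}
{\LARGE\bf The growth rate of Toeplitz determinants with complex symbols and Widom's eigenvalue conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip
{\small
We compute $\limsup_n|D_n(f)|^{1/n}$ for Toeplitz determinants with complex symbols of arbitrary index. It equals the infimum of the geometric means of $f$, corrected for poles, over the circles to which $f$ continues meromorphically. We prove this for almost every translate $f=a-\la$ of a symbol $a$ in any of four classes: the Sobolev spaces $H^s$ with $s>1/4$, square integrable Fisher--Hartwig symbols, piecewise continuous symbols whose curve has zero area, and symbols analytic on one side of the circle. The formula identifies the only measure to which the eigenvalue distributions of $T_n(a)$ can converge. In particular, Widom's conjecture holds for these symbols whenever a limiting distribution exists. The proof rests on a maximum principle for the table of Toeplitz minors.
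}

\section{Introduction}

The asymptotic theory of Toeplitz determinants begins with Szeg\H o's first limit theorem. For a function $f$ on the unit circle $\T$ with Fourier coefficients $f_j$, put
\[
T_n(f)=(f_{i-j})_{0\le i,j<n},\qquad D_n(f)=\det T_n(f),\qquad G(f)=\exp\int_\T\log|f| .
\]
All integrals over $\T$ are taken with respect to normalized arc length. The theorem states that $D_n(f)^{1/n}\to G(f)$ for every integrable $f\ge0$ \cite{GS}. Its spectral counterpart concerns the normalized counting measure $\mu_n$ of the eigenvalues of $T_n(a)$. For real $a$, these measures converge to the image $\mu_a$ of arc length under $a$. When $\mu_n\to\mu_a$, the eigenvalues are said to be \emph{canonically distributed}.

Both statements can fail for complex symbols. If $f$ continues analytically, then $f(z)$ and $f(rz)$ generate similar matrices, while their geometric means may differ. Schmidt and Spitzer \cite{SS} used this to locate the eigenvalues for Laurent polynomials. Hirschman \cite{Hi} found the limiting measure in that case, and Day \cite{Day} found it for rational symbols. Widom \cite{W90,W94} conjectured that there is no other obstruction: the eigenvalues should be canonically distributed unless $a$ extends analytically to an annulus $r<|z|<1$ or $1<|z|<R$.

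The logarithmic potential of $\mu_n$ is $n^{-1}\log|D_n(a-\la)|$. The conjecture therefore asks for lower bounds on determinants whose symbols have nonzero index, or no index at all. It was confirmed for piecewise smooth symbols with one singular point by Widom \cite{W90} and by Basor and Morrison \cite{BM}; see also Libby \cite{Li}. These results come from asymptotics of Fisher--Hartwig type. Such asymptotics are now available in great generality, both for Toeplitz determinants \cite{DIK} and for truncated Wiener--Hopf operators \cite{Ko}, but they require singularities of a prescribed form. For a sufficiently smooth symbol of index $\kappa$, the formula in \cite{BW} reduces $D_n$ to a $|\kappa|\times|\kappa|$ determinant with error terms, and gives no lower bound for the latter. Tilli \cite{Ti} proved canonical distribution when the essential range has empty interior and does not separate the plane. For Hessenberg matrices the problem is one about Faber polynomials, whose zeros were studied by Ullman \cite{Ul} and by Kuijlaars and Saff \cite{KS}.

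In this paper we find the exponential growth rate of $D_n(a-\la)$ without any description of the singularities of $a$. For $f\in L^2(\T)$ let
\[
f_+(z)=\sum_{j\ge0}f_jz^j,\qquad f_-(z)=\sum_{j<0}f_jz^j .
\]
Let $R_+\in[1,\infty]$ be the largest number such that $f_+$ continues meromorphically to $|z|<R_+$. Let $R_-\in[0,1]$ be the smallest number such that $f_-$ continues meromorphically to $|z|>R_-$. Since $f\in L^2$, these continuations have no poles on $\T$. Widom's hypothesis thus reads
\begin{equation}\label{W}
R_-=R_+=1,\qquad\text{that is,}\qquad \limsup_{j\to+\infty}|f_j|^{1/j}=\limsup_{j\to+\infty}|f_{-j}|^{1/j}=1 .
\end{equation}
The sum $f_++f_-$, again denoted by $f$, is meromorphic in each of the possibly empty annuli $R_-<|z|<1$ and $1<|z|<R_+$. For $r=1$ or $R_-<r<R_+$ define
\begin{equation}\label{defN}
N_f(r)=\int_\T\log|f(rz)|+\sum_w\Big|\log\frac r{|w|}\Big|,\qquad \cN(f)=\inf_rN_f(r).
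\end{equation}
The sum runs over the poles $w$ of $f$ between the circles $|z|=1$ and $|z|=r$, counted with multiplicity. Under \eqref{W} we simply have $\cN(f)=\log G(f)$. Our main result is the following.

\begin{theorem}\label{main}
Let $a\in L^2(\T)$ satisfy at least one of the following conditions.
\begin{itemize}
\item[(a)] $\sum_j|j|^{2s}|a_j|^2<\infty$ for some $s>1/4$.
\item[(b)] $a$ is $C^1$ off a finite set $Z$, and $|a|+d\,|a'|\le Cd^{-\vartheta}$ for some $\vartheta<1/2$, where $d$ is the distance to $Z$.
\item[(c)] $a$ is piecewise continuous, and the closed curve $a^\#$ obtained by filling in its jumps with segments has zero area.
\item[(d)] $R_+>1$ or $R_-<1$.
\end{itemize}
Then, for almost every $\la\in\C$,
\begin{equation}\label{formula}
\limsup_{n\to\infty}\frac1n\log|D_n(a-\la)|=\cN(a-\la).
\end{equation}
For any piecewise continuous $a$, formula \eqref{formula} holds at every $\la\notin a^\#$. In case (d) it holds at every $\la$.
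\end{theorem}

\begin{theorem}\label{eig}
Let $a$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(i)] If $\mu_n$ converges weakly, then its limit is $\frac1{2\pi}\Delta_\la\,\cN(a-\la)$. In particular, if $a$ satisfies \eqref{W} and $\mu_n$ converges, then the eigenvalues are canonically distributed.
\item[(ii)] Assume \eqref{W}, and let $\Omega$ be a component of the complement of the essential range of $a$. There is a subsequence along which $\mu_n(K)\to0$ for every compact $K\subset\Omega$.
\end{itemize}
\end{theorem}

Class (a) contains all symbols of bounded variation and all H\"older symbols of exponent above $1/4$, among them curves that fill open sets. Class (b) contains all square integrable Fisher--Hartwig symbols with a $C^1$ regular part. Nothing is assumed about self-intersections or winding numbers. For Laurent polynomials and rational symbols, where the limit is known to exist, part (i) describes the measures of \cite{Hi,Day}. It shows that one formula covers both these measures and the canonical distribution.

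These results fall short of Widom's conjecture in two respects. First, we do not prove that $\mu_n$ converges, and we make no claim that it does. The upper limit in \eqref{formula} cannot in general be replaced by a limit (Section \ref{example}). Second, symbols satisfying \eqref{W} but none of (a)--(c) are covered only when they meet the condition of Lemma \ref{count}.

The proof studies all the determinants $D_n(z^kf)$ together. We first show, for every $f\in L^2$, that meromorphic continuation is the only way in which the growth rate can depend on $k$. We then show that the best fixed $k$ gives the rate $G(f)$, provided $T_n(f)$ has somewhat fewer than $\sqrt n$ very small singular values. This second step is what allows symbols without an index.

Several ingredients are classical. Lemma \ref{hadamard} is the argument by which Hadamard located the poles of a power series \cite{Ha}. The recursion in Lemma \ref{continuation} is Baxter's \cite{Ba}, and its use for continuing the symbol follows Nevai and Totik \cite{NT}, who treated positive symbols. Lemma \ref{tall} is a quantitative form of the description of Toeplitz kernels in \cite{HR}. Lemma \ref{count} is a Birman--Schwinger argument. We have not found Lemma \ref{key}, or the maximum principles in Propositions \ref{descent} and \ref{fixedk}, in the literature.

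Section \ref{prelim} sets up the notation and proves the upper bound. Section \ref{index} deals with the dependence on $k$. Section \ref{rect} produces large minors from rectangular truncations, and Section \ref{growth} derives the growth rate from them. Section \ref{spectra} proves the two theorems. An estimate for Fisher--Hartwig symbols is left to the appendix.

\section{Definitions and preliminary bounds}\label{prelim}

In Sections \ref{prelim}--\ref{growth}, $f$ is a fixed function in $L^2(\T)$ and $\|\cdot\|$ is the $L^2$ norm. For a finite interval of integers $I$, let $\cP_I$ be the span of the $z^i$ with $i\in I$, and let $P_I$ be the orthogonal projection onto it. We write $\cP_n$ and $P_n$ when $I=[0,n)$.

\subsection{The table of Toeplitz minors}

For $n\ge1$ and $k\in\Z$ put
\[
D_{n,k}=D_n(z^kf),\qquad \ell_k=\limsup_{n\to\infty}|D_{n,k}|^{1/n}.
\]
The Desnanot--Jacobi identity for $T_{n+1}(z^kf)$ reads
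\begin{equation}\label{DJ}
D_{n,k}^2=D_{n+1,k}D_{n-1,k}+D_{n,k+1}D_{n,k-1}.
\end{equation}
We also use truncations with $\nu\ge0$ more rows than columns. Let $M_\nu(n,k)$ be the matrix $(f_{i-j})$ with $-k\le i<n-k+\nu$ and $0\le j<n$. It represents the map $p\mapsto P_{[-k,n-k+\nu)}(fp)$ on $\cP_n$. Set
\[
\Gamma_\nu(n,k)=\det\big(M_\nu(n,k)^*M_\nu(n,k)\big)^{1/2},
\]
so that $\Gamma_0(n,k)=|D_{n,k}|$. Since $M_\nu(n,k)^*M_\nu(n,k)\le T_n(|f|^2)$, we have
\begin{equation}\label{upper}
\Gamma_\nu(n,k)\le D_n(|f|^2)^{1/2}.
\end{equation}
Szeg\H o's theorem then gives $\ell_k\le G(f)$ for all $k$. Replacing $f(z)$ by $f(1/z)$ exchanges $\ell_k$ with $\ell_{-k}$, and $N_f(r)$ with $N_f(1/r)$. We use this symmetry freely.

\begin{lemma}\label{shift}
If $v\in\cP_I$ and $\zeta\in\C$, then $\|(z-\zeta)v\|\ge\max(1,|\zeta|)\,\|v\|/|I|$.
\end{lemma}

\begin{proof}
Let $g=(z-\zeta)v$, so that $g_i=v_{i-1}-\zeta v_i$. For $i\in I$ we have $v_i=\sum_{0\le l<|I|}\zeta^lg_{i+1+l}$. If $\zeta\ne0$, we also have $v_i=-\sum_{0\le l<|I|}\zeta^{-l-1}g_{i-l}$. Apply the triangle inequality to the first formula if $|\zeta|\le1$, and to the second otherwise.
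\end{proof}

\subsection{The assumption on small singular values}

Let $s_1\le\dots\le s_n$ be the singular values of $T_n(f)$. The lower bound will be proved under the following condition.

\medskip\noindent
{\bf (H)} \emph{There are a constant $C$, an infinite set $\mathcal S$ of integers, and numbers $m_n\ge0$ with $m_n^2\log n=o(n)$ along $\mathcal S$, such that}
\[
\#\{j:\ s_j\le t\}\le Cnt+m_n\qquad\text{for all } t>0,\ n\in\mathcal S .
\]

\subsection{The dilation bound}

Suppose that $R_+>1$ and $1<r<R_+$. Let $q(z)=\prod(1-z/w)$, the product being over the poles with $1<|w|\le r$. Then $F=qf$ is holomorphic in an annulus $1<|z|<r'$ with $r'>r$. Its Laurent coefficients are its Fourier coefficients on $\T$. By Jensen's formula,
\begin{equation}\label{NF}
N_f(\rho)=\int_\T\log|F(\rho z)|\qquad(1<\rho\le r).
\end{equation}
In particular $N_f$ is continuous on $(1,R_+)$ unless $f=0$. Moreover $f(\rho\,\cdot)\to f$ in $L^2$ as $\rho\downarrow1$. Comparing with $\int\log(|f|+\delta)$ and letting $\delta\to0$, we get
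\begin{equation}\label{usc}
\limsup_{\rho\downarrow1}N_f(\rho)\le N_f(1)=\log G(f).
\end{equation}

\begin{lemma}\label{dilation}
For every $f\in L^2(\T)$ we have $\ell_0\le e^{\cN(f)}$.
\end{lemma}

\begin{proof}
We know that $\ell_0\le e^{N_f(1)}$. By symmetry it remains to treat $1<r<R_+$. Let $q$ and $F$ be as above, and let $d=\deg q$. For $j<n-d$, replace column $j$ of $T_n(f)$ by $\sum_lq_l\cdot(\text{column }j+l)$. Then multiply entry $(i,j)$ by $r^{i-j}$. Neither operation changes the determinant. The first $n-d$ columns are now those of $T_n(F(r\,\cdot))$, and each of the last $d$ columns has norm at most $r^d\|f\|$. Hadamard's inequality and \eqref{upper} give
\[
|D_n(f)|\le(r^d\|f\|)^d\,D_{n-d}\big(|F(r\,\cdot)|^2\big)^{1/2}.
\]
By Szeg\H o's theorem and \eqref{NF}, $\ell_0\le e^{N_f(r)}$.
\end{proof}

\section{Dependence of the growth rate on the index}\label{index}

Condition (H) is not used in this section.

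\begin{lemma}\label{hadamard}
If $\ell_{k-1}\ell_{k+1}<\ell_k^2$, then $|D_{n,k}|^{1/n}\to\ell_k$.
\end{lemma}

\begin{proof}
Put $d_n=|D_{n,k}|\,\ell_k^{-n}$. By \eqref{DJ}, there is $\theta>0$ such that
\begin{equation}\label{had}
d_{n+1}d_{n-1}\ge d_n^2-e^{-\theta n}
\end{equation}
for all large $n$. Fix $0<\eps<\theta/8$. The sequence $d_ne^{\eps n}$ is unbounded. Hence there are arbitrarily large $n_0$ with $d_{n_0}\ge e^{-\eps n_0}$ and $d_{n_0}\ge e^{-\eps}d_{n_0-1}$. Choose one so large that \eqref{had} holds for $n\ge n_0$ and $\prod_{j\ge n_0}(1-e^{-\theta j/2})\ge e^{-\eps}$. We claim that for $n\ge n_0$,
\[
d_n\ge e^{-2\eps n},\qquad d_n\ge d_{n-1}\,e^{-\eps}\prod_{n_0\le j<n}(1-e^{-\theta j/2}).
\]
Both inequalities hold at $n_0$. If they hold at $n$, then \eqref{had} gives $d_{n+1}d_{n-1}\ge d_n^2(1-e^{-\theta n/2})>0$. This yields the second inequality at $n+1$. It follows that $d_{n+1}\ge e^{-2\eps}d_n$, which yields the first. Thus $\liminf d_n^{1/n}\ge e^{-2\eps}$ for every small $\eps$.
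\end{proof}

\begin{lemma}\label{continuation}
Let $k\ge1$ and $R>1$ satisfy $\ell_{k+1}<R\,\ell_k$ and $R\,\ell_{k-1}<\ell_k$. Then $R_+\ge R$, and $N_f(r)+k\log r$ is nonincreasing on $(1,R)$.
\end{lemma}

\begin{proof}
Let $g=z^kf$. Lemma \ref{hadamard} applies, so $D_n(g)\ne0$ for large $n$. For such $n$ there are unique $p_n,q_n\in\cP_{n+1}$ such that
\[
p_n(0)=1,\quad (gp_n)_i=0\ \ (1\le i\le n);\qquad q_n=z^n+\dots,\quad (gq_n)_i=0\ \ (0\le i<n).
\]
By Cramer's rule, the coefficient of $z^n$ in $p_n$ and the constant term of $q_n$ are, respectively,
\[
y_n=(-1)^n\frac{D_{n,k-1}}{D_{n,k}},\qquad x_n=(-1)^n\frac{D_{n,k+1}}{D_{n,k}} .
\]
The polynomial $p_{n+1}-y_{n+1}zq_n$ satisfies the conditions defining $p_n$, and $z^{-1}(q_{n+1}-x_{n+1}p_n)$ satisfies those defining $q_n$. Therefore
\[
p_{n+1}=p_n+y_{n+1}zq_n,\qquad q_{n+1}=zq_n+x_{n+1}p_n .
\]
By Lemma \ref{hadamard} and the hypotheses, the numbers $\eta_n=|y_n|R^n+|x_n|R^{-n}$ are summable. The maximum of $|p_n|+R^{-n}|q_n|$ on $|z|=R$ grows at each step by a factor at most $1+\eta_{n+1}$, so it stays bounded. Hence $p_n$ converges uniformly on $|z|\le R$ to a function $p$ with $p(0)=1$.

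The function $B=z^kfp$ has $B_i=0$ for all $i\ge1$. It thus extends holomorphically to $|z|>1$, including $\infty$. For $i\ge1$ we get $(f_+p)_i=-(f_-p)_i$. This is $O(R^{-i})$, because it involves only the Taylor coefficients of $p$ of index larger than $i$. So $f_+p$ is holomorphic in $|z|<R$. Consequently $R_+\ge R$, and the poles of $f$ in $1<|z|<R$ are among the zeros of $p$, with multiplicity. The identity $z^kfp=B$ holds in this annulus, since both sides have the same Laurent coefficients. For $1<r<R$ we obtain
\[
N_f(r)+k\log r=\int_\T\log|B(rz)|-\Big\{\int_\T\log|p(rz)|-\sum_{1<|w|\le r}\log\frac r{|w|}\Big\},
\]
where $w$ runs over the poles of $f$. The first term is nonincreasing in $r$, as $B$ is holomorphic at $\infty$. The expression in braces is nondecreasing by Jensen's formula.
\end{proof}

\begin{prop}\label{compare}
For every $f\in L^2(\T)$ with $G(f)>0$ and every $k\in\Z$,
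\[
\ell_k\,e^{\cN(f)}\le\ell_0\,G(f).
\]
\end{prop}

\begin{proof}
By symmetry we may take $k\ge1$, and we may assume that $\cN(f)>-\infty$. For $j\ge1$, let $\rho_j$ be the largest $\rho\in[1,R_+]$ such that $N_f(r)+j\log r$ is nonincreasing on $(1,\rho)$. Then $\rho_1\ge\rho_2\ge\dots\ge1$. The continuous function
\[
N_f(r)+\sum_{j=1}^k\log\min(r,\rho_j)
\]
is nonincreasing on $(1,\rho_1)$. Letting $r\to\rho_1$ and using \eqref{usc}, we find
\begin{equation}\label{rhos}
\rho_1\cdots\rho_k\le G(f)\,e^{-\cN(f)} .
\end{equation}
This is also true when $\rho_1=1$. In particular all the $\rho_j$ are finite.

We claim that $\ell_j\le\rho_j\ell_{j-1}$ for all $j\ge1$. If not, then $\ell_j>\rho\,\ell_{j-1}$ for some $j$ and some $\rho>\rho_j\ge1$. The sequence $(\ell_i)$ is bounded, so there is a smallest $i\ge j$ with $\ell_{i+1}\le\rho\,\ell_i$. It satisfies $\ell_i>\rho\,\ell_{i-1}$. Lemma \ref{continuation} applies at the index $i$, with $R$ slightly larger than $\rho$. It gives $\rho_j\ge\rho_i\ge R>\rho$, a contradiction. Multiplying the inequalities for $j=1,\dots,k$ and using \eqref{rhos} completes the proof.
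\end{proof}

In view of Lemma \ref{dilation} and Proposition \ref{compare}, it remains to prove that $\sup_k\ell_k=G(f)$.

\section{Rectangular truncations}\label{rect}

In this section we assume (H) and normalize $G(f)=1$. Put $\beta(n)=\frac12\log D_n(|f|^2)$. By \eqref{upper} and Szeg\H o's theorem,
\begin{equation}\label{beta}
\log\Gamma_\nu(n,k)\le\beta(n)=o(n)\qquad\text{uniformly in }k,\nu .
\end{equation}
We first find a large rectangular truncation, and then remove its extra rows.

\subsection{A large rectangular truncation}

\begin{lemma}\label{tall}
For $n\in\mathcal S$ there are integers $m\ge1$ with $m^2\log n=o(n)$ such that
\[
\log\Gamma_{2m}(n-m,m)\ge-o(n).
\]
\end{lemma}

\begin{proof}
Take $m=\lfloor m_n+C\rfloor+1$. By (H), $s_{m+1}>1/n$. Let $M=M_{2m}(n-m,m)$, whose rows are indexed by $[-m,n)$ and whose columns are indexed by $[0,n-m)$. Let $\sigma_1\le\dots\le\sigma_{n-m}$ be its singular values. Since $M^*M$ dominates a principal submatrix of $T_n(f)^*T_n(f)$, we have $\sigma_j\ge s_j$.

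We next bound $\sigma_1$. Choose $u\in\cP_{n-m}$ with $\|u\|=1$ and $\|Mu\|=\sigma_1$. For $0\le j\le m$,
\[
\|T_n(f)z^ju\|=\|P_{[-j,n-j)}(fu)\|\le\sigma_1 .
\]
Let $q=c\prod_i(z-\zeta_i)$ be a polynomial of degree at most $m$, and put $\Lambda=|c|\prod_i\max(1,|\zeta_i|)$. Then $\sum_j|q_j|\le2^m\Lambda$, while Lemma \ref{shift} gives $\|qu\|\ge n^{-m}\Lambda$. Hence
\[
\|T_n(f)qu\|\le(2n)^m\sigma_1\|qu\| .
\]
The products $qu$ form a subspace of $\cP_n$ of dimension $m+1$. So $s_{m+1}\le(2n)^m\sigma_1$, and $\sigma_1\ge(2n)^{-m-1}$.

Use this bound for $\sigma_1,\dots,\sigma_m$, and use $\sigma_j\ge s_j$ for the others. Since $s_n\le\sqrt n\,\|f\|$, we obtain
\begin{equation}\label{tall1}
\log\Gamma_{2m}(n-m,m)\ge\sum_{j=1}^n\log\max(s_j,1/n)-O(m^2\log n).
\end{equation}
Fix $0<\delta<1$. By (H),
\[
\sum_j\log\max(s_j,\delta)-\sum_j\log\max(s_j,1/n)=\int_{1/n}^\delta\#\{j:s_j\le t\}\,\frac{dt}t\le Cn\delta+m_n\log n .
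\]
For $f\in L^2$, the Avram--Parter theorem in the form given in \cite{Ty} states that $n^{-1}\sum_j\delta_{s_j}$ converges weakly to the distribution of $|f|$. The function $\log\max(\cdot,\delta)$ is continuous and bounded below, so
\[
\liminf_n\frac1n\sum_j\log\max(s_j,\delta)\ge\int_\T\log\max(|f|,\delta)\ge\log G(f)=0 .
\]
As $\delta$ is arbitrary, the right side of \eqref{tall1} is at least $-o(n)$.
\end{proof}

\subsection{An inequality between neighbouring truncations}

The next lemma replaces \eqref{DJ} for rectangular matrices. It holds for every $f\in L^2$.

\begin{lemma}\label{key}
For $\nu\ge1$, $n\ge2$ and $k\in\Z$,
\[
\frac{\Gamma_\nu(n,k)^2}{n+\nu}\le\Gamma_{\nu-1}(n,k-1)\,\Gamma_{\nu+1}(n,k+1)+\Gamma_{\nu-1}(n+1,k)\,\Gamma_{\nu+1}(n-1,k).
\]
\end{lemma}

\begin{proof}
Write $M=M_\nu(n,k)$, $Q=M^*M$ and $\Gamma=\Gamma_\nu(n,k)$. We may assume that $\Gamma>0$. Let $I=[\alpha,\alpha+n+\nu)$, with $\alpha=-k$, be the set of row indices. The space
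\[
\mathcal C=\ker M^*=\{q\in\cP_I:\ \langle q,z^jf\rangle=0\ \text{ for }0\le j<n\}
\]
has dimension $\nu\ge1$. Let $\Pi$ be the orthogonal projection of $L^2$ onto $\mathcal C$. On $\cP_I$ we have $1-\Pi=MQ^{-1}M^*$. The idea is that $\mathcal C$ would be almost invariant under multiplication by $z^{-1}$ if the inequality failed.

Let $q\in\mathcal C$, and write $z^{-1}q=q_\alpha z^{\alpha-1}+q'$ with $q'\in\cP_I$. Let $e$ be the last coordinate vector of $\C^n$, and let $w=(\overline{f_{\alpha-1-j}})_{0\le j<n}$. Since $\langle z^{-1}q,z^jf\rangle=\langle q,z^{j+1}f\rangle$, we get $M^*q'=\langle q,z^nf\rangle\,e-q_\alpha w$. Therefore
\begin{equation}\label{defect}
(1-\Pi)z^{-1}q=q_\alpha\big(z^{\alpha-1}-MQ^{-1}w\big)+\langle q,z^nf\rangle\,MQ^{-1}e .
\end{equation}
Each factor on the right is controlled by a ratio of Gram determinants. Adding the row of index $\alpha-1$ changes $Q$ into $Q+ww^*$. Deleting the last column of $M$ deletes the last row and column of $Q$. Hence
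\begin{align*}
\|z^{\alpha-1}-MQ^{-1}w\|^2&=1+w^*Q^{-1}w=\Gamma_{\nu+1}(n,k+1)^2/\Gamma^2,\\
\|MQ^{-1}e\|^2&=e^*Q^{-1}e=\Gamma_{\nu+1}(n-1,k)^2/\Gamma^2 .
\end{align*}
Deleting the row of index $\alpha$ changes $Q$ into $Q-vv^*$, where $v=M^*z^\alpha$. Adding the column $P_I(z^nf)$ multiplies $\Gamma$ by the distance from that column to the range of $M$. Hence
\[
\|\Pi z^\alpha\|^2=1-v^*Q^{-1}v=\frac{\Gamma_{\nu-1}(n,k-1)^2}{\Gamma^2},\qquad \|\Pi(z^nf)\|=\frac{\Gamma_{\nu-1}(n+1,k)}{\Gamma}.
\]
If $\|q\|=1$, then $|q_\alpha|\le\|\Pi z^\alpha\|$ and $|\langle q,z^nf\rangle|\le\|\Pi(z^nf)\|$. So the norm of \eqref{defect} is at most $\Gamma^{-2}$ times the right side of the asserted inequality.

Now take for $q$ a unit eigenvector of the map $q\mapsto\Pi z^{-1}q$ on $\mathcal C$, with eigenvalue $\zeta$. Then \eqref{defect} equals $(z^{-1}-\zeta)q$. Its norm is $\|(z-\bar\zeta)q\|$, which is at least $1/(n+\nu)$ by Lemma \ref{shift}.
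\end{proof}

\subsection{Descent to square matrices}

\begin{prop}\label{descent}
There are $n_i\to\infty$ and $k_i\in\Z$ such that
\[
k_i^2\log n_i=o(n_i),\qquad \log|D_{n_i,k_i}|\ge-o(n_i).
\]
\end{prop}

\begin{proof}
Lemma \ref{tall} provides a sequence of triples $(N,k_0,\nu_0)$ with $N\to\infty$ and $\nu_0=2k_0\ge2$. By that lemma and \eqref{beta}, we can choose $\eps=\eps_N\to0$ so that
\[
\nu_0^2\log N\le\eps N,\qquad\log\Gamma_{\nu_0}(N,k_0)\ge-\tfrac12\eps N,\qquad\max_{n\le2N}\beta(n)\le\tfrac12\eps N .
\]
Take $N$ large and put $A=\eps N/\nu_0^2\ge\log N$. For $n\ge1$, $k\in\Z$ and $0\le\nu\le2\nu_0$, define
\[
W(n,k,\nu)=\log\Gamma_\nu(n,k)+A\big[\,2(2\nu_0-\nu)^2-(n-N)^2-(k-k_0)^2\big].
\]
We have $W(N,k_0,\nu_0)\ge\frac32\eps N$. For $n>2N$ we have $W\le\beta(n)+8\eps N-n^2/4<0$. For $n\le2N$ the term $\log\Gamma_\nu(n,k)$ is at most $\frac12\eps N$. Hence $W$ attains its maximum at a point $(n,k,\nu)$ with
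\[
\nu<2\nu_0,\qquad(n-N)^2+(k-k_0)^2\le7\nu_0^2 .
\]
Suppose that $\nu\ge1$. The polynomial part of $W$ has second difference $2A$ in each of the directions $(0,1,1)$ and $(-1,0,1)$. By maximality, both products on the right side of Lemma \ref{key} are at most $e^{-2A}\Gamma_\nu(n,k)^2$. That lemma then gives $1\le2(n+\nu)e^{-2A}\le6/N$, which is false.

So $\nu=0$, and $\log|D_{n,k}|\ge\frac32\eps N-8\eps N$. Since $|n-N|\le3\nu_0$ and $|k|\le4\nu_0$, the points $(n,k)$ form the required sequence.
\end{proof}

\section{The growth rate of the determinant}\label{growth}

The indices $k_i$ in Proposition \ref{descent} may be unbounded. A second maximum principle replaces them by fixed ones.

\begin{prop}\label{fixedk}
If $f$ satisfies (H) and $G(f)=1$, then $\sup_k\ell_k=1$.
\end{prop}

\begin{proof}
Suppose that $\ell_k\le e^{-2\eps}$ for all $k$, with $\eps>0$. Let $(N,k_0)$ be a term of the sequence in Proposition \ref{descent}, with $N$ large. Put $K=2\max(|k_0|,1)$. For $n\ge1$ and $|k|\le K$, define
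\[
W(n,k)=\log|D_{n,k}|+\eps n\Big[\Big(1-\frac{|k|}K\Big)^2-\frac18\Big]-\log n .
\]
Then $W(N,k_0)\ge\eps N/8-o(N)$. For each fixed $k$ we have $W(n,k)\to-\infty$ as $n\to\infty$, so $W$ attains its maximum. For large $N$, the following bounds exclude three regions.
\begin{itemize}
\item If $n\le N/10$, then $W\le7\eps N/80+o(N)$ by \eqref{beta}.
\item If $n>N/10$ and $k=0$, then $|D_{n,0}|\le e^{-\eps n}$, so $W<0$.
\item If $n>N/10$ and $|k|=K$, then $W\le\beta(n)-\eps n/8<0$.
\end{itemize}
The maximum is therefore attained at a point with $n>N/10$ and $0<|k|<K$. Comparing it with its four neighbours gives
\[
\frac{|D_{n+1,k}D_{n-1,k}|}{|D_{n,k}|^2}\le1-\frac1{n^2},\qquad\frac{|D_{n,k+1}D_{n,k-1}|}{|D_{n,k}|^2}\le e^{-2\eps n/K^2}.
\]
Since $K^2\log N=o(N)$ and $n>N/10$, the last bound is smaller than $n^{-2}$. The two ratios then add up to less than $1$, which contradicts \eqref{DJ}.
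\end{proof}

\begin{theorem}\label{pointwise}
If $f\in L^2(\T)$ satisfies (H), then
\[
\limsup_{n\to\infty}\frac1n\log|D_n(f)|=\cN(f).
\]
\end{theorem}

\begin{proof}
If $G(f)=0$, both sides equal $-\infty$. Otherwise divide $f$ by $G(f)$, which preserves (H). Lemma \ref{dilation} gives $\ell_0\le e^{\cN(f)}$. Propositions \ref{compare} and \ref{fixedk} give $\ell_0\ge e^{\cN(f)}$.
\end{proof}

\section{Eigenvalues of Toeplitz matrices}\label{spectra}

\subsection{Counting small singular values}

For $a\in L^2(\T)$, let $H_n(a):\cP_n\to L^2$ be the map $p\mapsto(1-P_n)(ap)$. Define
\[
h_n(a)=\inf\big\{\operatorname{rank}E+\|H_n(a)-E\|_\HS^2\big\},
\]
where $E$ ranges over the linear maps from $\cP_n$ to $L^2$. Taking $E=0$ gives
\begin{equation}\label{HS}
h_n(a)\le\|H_n(a)\|_\HS^2=\sum_j\min(|j|,n)\,|a_j|^2 .
\end{equation}

\begin{lemma}\label{count}
If $\liminf_n n^{-1/2}(\log n)^{3/2}h_n(a)=0$, then $a-\la$ satisfies (H) for almost every $\la$.
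\end{lemma}

\begin{proof}
Write $H_n(a)=E+H'$ with $\operatorname{rank}E+\|H'\|_\HS^2\le h_n(a)+1$. Put $\omega=\sum_{0\le j<n}|H'z^j|^2$, so that $\int_\T\omega=\|H'\|_\HS^2$.

Fix $\la$ and $t\ge1/n$. Consider the span of the right singular vectors of $T_n(a-\la)$ with singular value at most $t$. Let $p_1,\dots,p_d$ be an orthonormal basis of its intersection with $\ker E$. Then
\[
(a-\la)p_i=e_i+H'p_i,\qquad\|e_i\|\le t .
\]
Let $X=\{z\in\T:|a(z)-\la|\le2t\}$. Dividing by $a-\la$ off $X$, we obtain
\[
1=\|p_i\|^2\le\int_X|p_i|^2+\frac12+2\int_{\T\setminus X}\frac{|H'p_i|^2}{|a-\la|^2}.
\]
Bessel's inequality gives $\sum_i|p_i|^2\le n$ and $\sum_i|H'p_i|^2\le\omega$ pointwise. The measure of $X$ is at most $2tc_\la$, where $c_\la=\int_\T|a-\la|^{-1}$. Summing over $i$, we find that the number of singular values not exceeding $t$ is at most $4c_\la nt+\widetilde m_n(\la)$, where
\[
\widetilde m_n(\la)=\operatorname{rank}E+4\int_{|a-\la|>1/n}\frac{\omega}{|a-\la|^2}.
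\]
Adding $4c_\la$ to $\widetilde m_n(\la)$ makes this bound valid for all $t>0$.

By Fubini's theorem, $c_\la<\infty$ almost everywhere. For the same reason, the integral of $\widetilde m_n$ over any fixed disc is $O\big((h_n(a)+1)\log n\big)$. Fatou's lemma now gives
\[
\liminf_n\ \widetilde m_n(\la)\,(\log n/n)^{1/2}=0
\]
for almost every $\la$. For such $\la$, condition (H) holds with a set $\mathcal S$ depending on $\la$.
\end{proof}

\begin{lemma}\label{PC}
If $f$ is piecewise continuous and $0\notin f^\#$, then $f$ satisfies (H).
\end{lemma}

\begin{proof}
We use the Gohberg--Feldman theorem \cite{GF}, \cite[Chapters 1 and 2]{BS}. It states that if $\kappa$ is the winding number of $f^\#$ and $g=z^{-\kappa}f$, then the smallest singular value of $T_n(g)$ is at least some $c>0$ for all large $n$. The matrix $T_n(f)$ contains $T_{n-|\kappa|}(g)$ as a submatrix. So at most $|\kappa|$ of its singular values are below $c$, and $\#\{j:s_j\le t\}\le nt/c+|\kappa|$.
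\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
In case (a), \eqref{HS} gives $h_n(a)=O(n^{1/2-\delta})$ for some $\delta>0$. The appendix proves the same bound in case (b). In both cases the claim follows from Lemma \ref{count} and Theorem \ref{pointwise}. The assertions about piecewise continuous symbols, including case (c), follow from Lemma \ref{PC} and Theorem \ref{pointwise}.

In case (d) we may assume by symmetry that $R_+>1$, and that $f=a-\la$ is not identically zero. Choose $r_0\in(1,R_+)$ so that $f$ has no poles in $1<|z|\le r_0$ and no zeros on $|z|=r_0$. The symbol $g(z)=f(r_0z)$ is continuous and does not vanish on $\T$, and $D_n(g)=D_n(f)$. Moreover $N_g(r)=N_f(r_0r)$. The radii $r_0r$ obtained in this way are all those in \eqref{defN}, except for the radius $1$ when $R_-=1$. By \eqref{usc}, this exception does not change the infimum. Thus $\cN(g)=\cN(f)$, and we apply Lemma \ref{PC} and Theorem \ref{pointwise} to $g$.
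\end{proof}

\begin{proof}[Proof of Theorem \ref{eig}]
Write $u_\mu(\la)=\int\log|\la-w|\,d\mu(w)$. Then
\[
u_{\mu_n}(\la)=\frac1n\log|D_n(a-\la)|\le\log\|a-\la\| .
\]
Schur's inequality gives $\int|w|^2\,d\mu_n\le\|a\|^2$. So the measures $\mu_n$ are tight. Moreover, if $\mu_n\to\mu$ along a subsequence, then $u_{\mu_n}\to u_\mu$ as distributions along it. By \cite[Theorem 4.1.9]{Ho}, along that subsequence,
\begin{equation}\label{env}
\limsup u_{\mu_n}\le u_\mu\quad\text{everywhere, with equality almost everywhere.}
\end{equation}

If the whole sequence converges, \eqref{env} and Theorem \ref{main} give $u_\mu(\la)=\cN(a-\la)$ almost everywhere. Taking Laplacians identifies $\mu$. Under \eqref{W} we have $\cN(a-\la)=u_{\mu_a}(\la)$, so $\mu=\mu_a$. This proves (i).

For (ii), choose $\la_0\in\Omega$ at which \eqref{formula} holds, and a subsequence along which $u_{\mu_n}(\la_0)\to u_{\mu_a}(\la_0)$. Let $\mu$ be any weak limit point of this subsequence. The function $u_\mu-u_{\mu_a}$ is subharmonic in $\Omega$. By \eqref{env} and \eqref{formula}, it is nonpositive almost everywhere, hence everywhere in $\Omega$. By \eqref{env} it vanishes at $\la_0$. The maximum principle shows that it vanishes throughout $\Omega$. Hence $\mu(\Omega)=0$ for every such $\mu$, which proves (ii).
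\end{proof}

\subsection{The upper limit is needed}\label{example}

The following example is the classical one of Faber polynomials for a lemniscate \cite{Ul}. Let $a(z)=z^{-1}\sqrt{1+z^2}$, which satisfies all of (a)--(d). Here $R_+=1$ and $R_-=0$. The function $z(a-\la)$ has one zero in the unit disc if $|\la^2-1|>1$, of modulus $|\la^2-1|^{-1/2}$, and no zero otherwise. Jensen's formula gives $\cN(a-\la)=\frac12\log^+|\la^2-1|$. Since $T_n(a)$ is a Hessenberg matrix,
\[
\sum_{n\ge0}\det(\la-T_n(a))\,t^n=\frac1{\sqrt{1+t^2}-\la t}=\frac{\sqrt{1+t^2}+\la t}{1-(\la^2-1)t^2}.
\]
Thus $\det(\la-T_{2j+1}(a))=\la(\la^2-1)^j$. Along odd $n$, the limit in \eqref{formula} is strictly smaller than $\cN(a-\la)$ whenever $|\la^2-1|<1$. By Theorem \ref{eig}, the measures $\mu_n$ do not converge. This symbol does not satisfy \eqref{W}.

\section{Conclusion}

We have obtained a first Szeg\H o theorem for complex symbols, in the form of an exact formula for the upper growth rate of the determinants. For the symbols of Theorem \ref{main}, dilation is the only mechanism that lowers this rate. Widom's conjecture for such a symbol is therefore equivalent to the convergence of $\mu_n$.

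Three questions remain. The first is whether, under \eqref{W}, a single subsequence can be chosen for all $\la$; ours depends on $\la$. The second is whether \eqref{formula} holds almost everywhere for every $a\in L^2$. By Proposition \ref{compare}, only the equality $\sup_k\ell_k=G(a-\la)$ is missing. The exponent $1/4$ enters because the maximum principles tolerate fewer than $\sqrt n$ small singular values. The third is to extend the method to the truncated Wiener--Hopf operators of \cite{Ko}, for which \eqref{DJ} should be replaced by a differential equation in the length of the interval.

\appendix
\section{Symbols with Fisher--Hartwig singularities}

Let $a$ satisfy condition (b) of Theorem \ref{main}. We may assume that $0<\vartheta<1/2$. Choose $0<\delta<1/2$ with $\vartheta(1+2\delta)<1/2$, and put $\eta=n^{-1/2-\delta}$. Write $a=b+c$, where $c$ equals $a$ within distance $\eta$ of $Z$ and vanishes elsewhere.

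The total variation of $b$ is $O(\eta^{-\vartheta})$, so $b_j=O(\eta^{-\vartheta}/|j|)$. By \eqref{HS},
\[
\|H_n(b)\|_\HS^2=O\big(n^{\vartheta(1+2\delta)}\log n\big).
\]
Near $z_0\in Z$, write $z=z_0e^{it}$ with $|t|<\eta$, and let $L=\lceil2en\eta\rceil$. For $0\le j<n$, the function $e^{ijt}$ differs from its Taylor polynomial of degree $L-1$ by at most $(n\eta)^L/L!\le2^{-L}$. Hence all the functions $cz^j$ with $0\le j<n$ lie within distance $2^{-L}\|a\|$ of one space of dimension at most $|Z|L$. So $H_n(c)$ differs from a map of rank at most $|Z|L$ by a map whose squared Hilbert--Schmidt norm is at most $n4^{-L}\|a\|^2$. This quantity tends to $0$. Altogether,
\[
h_n(a)=O\big(n^{1/2-\delta}+n^{\vartheta(1+2\delta)}\log n\big),
\]
which is the bound used in the proof of Theorem \ref{main}.

\end{document}
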